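\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Hh}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cutoff for the hands dealt from a riffle-shuffled deck}
\author{Claude}
\date{Autonomous unpublished manuscript}

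\begin{document}

\begin{abstract}
A deck of $n$ distinct cards is riffle shuffled and dealt to a fixed number $k$ of players. As in bridge, only the hands matter. We prove that if the cards are dealt one at a time around the table, the hands exhibit cutoff in total variation at $\frac12\log_2 n$ shuffles. This is a third of the number that Bayer and Diaconis (Ann.\ Appl.\ Probab., 1992) found for the whole deck. The same holds for every deal made of fair rounds of bounded length, including the back-and-forth deal of Conger and Howald. If $k\ge3$ and the cards are dealt in packets of $r$, the cutoff is at $\log_2(r\sqrt n)$. For $r\ge n^{\varepsilon}$, the distance after $\log_2(cr\sqrt n)$ shuffles tends to
\[
1-2\Phi\left(-\frac{\sqrt{(k-1)(k-2)}}{4\sqrt3\,c}\right).
\]
The main step is to show that the law of the hands is asymptotically an exponential tilt of the uniform law by a weighted count of descents.
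\end{abstract}

\maketitle

\section{Introduction}

Bayer and Diaconis~\cite{BD} showed that $\frac32\log_2n$ Gilbert--Shannon--Reeds riffle shuffles are necessary and sufficient to mix $n$ cards. After $\log_2(cn^{3/2})$ shuffles, the total variation distance to the uniform law is
\begin{equation}\label{eq:BD}
1-2\Phi\left(-\frac1{4\sqrt3\,c}\right)+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. This concerns the order of the entire deck. In bridge and similar games the deck is dealt out, and what matters is which player holds which card. The number of shuffles needed then depends on how the cards are dealt. We determine it for the usual ways of dealing. The book~\cite{DF} is a general reference for the subject.

\begin{definition}[Deal in rounds]
Let $k\ge2$, let $k$ divide $L$, and let $L$ divide $n$. A deal is a word $w\in[k]^n$; the card in position $j$ of the shuffled deck goes to player $w_j$. Cut the positions into consecutive intervals of length $L$, called rounds. We call $w$ a deal in rounds of length $L$ if every round contains every letter $L/k$ times.
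\end{definition}

The \emph{cyclic} deal repeats the round $12\cdots k$. The \emph{back-and-forth} deal alternates $12\cdots k$ and $k\cdots21$. The deal in \emph{packets of $r$} repeats $1^r2^r\cdots k^r$. For $r=n/k$ it cuts the deck into $k$ hands.

The question was taken up by Conger and Viswanath~\cite{CVa,CVb}, who expected cyclic dealing to lower the mixing time. They gave numerical estimates for cyclic dealing of $52$ cards, without proved error bounds, and showed that the transition probabilities involved are $\#P$-complete to compute in general. Assaf, Diaconis and Soundararajan~\cite{ADS} obtained asymptotics for decks with repeated cards, and noted that they had found no exact calculation for bridge hands. The two problems are different: repeated cards identify labels and keep positions, whereas dealing identifies positions and keeps labels.

The closest earlier result is due to Conger and Howald~\cite{CH}; Bal\'azs and Szab\'o~\cite{BS} extended it. Record the hands as a word $x$, where $x_i$ is the player who holds card $i$. Put
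\[
Z(\alpha,\beta)=\#\{j<j':w_j=\alpha,\ w_{j'}=\beta\}-\#\{j<j':w_j=\beta,\ w_{j'}=\alpha\}.
\]
Conger and Howald showed that, for \emph{fixed} $n$, the likelihood ratio of $x$ after $\log_2a$ shuffles is
\begin{equation}\label{eq:CH}
1+\frac{k^2}{2an}\sum_{i<n}Z(x_i,x_{i+1})+O_n(a^{-2})\qquad(a\to\infty).
\end{equation}
The error is not controlled in $n$, so \eqref{eq:CH} does not locate the mixing time. To our knowledge, the best asymptotic upper bound for cyclic dealing has been the $\frac32\log_2n$ inherited from~\eqref{eq:BD}.

We show that the correct constant is $\frac12$. The guiding idea comes from the work of Chen and Ottolini~\cite{CO} and Tripathi~\cite{Tri} on shelf shuffles. In~\cite{Tri} the likelihood ratio is shown to be, up to a factor close to one in $L^2$, an exponential tilt by the number of descents, and a central limit theorem then gives the cutoff profile. We prove that the hands are also such a tilt, with the first-order term of~\eqref{eq:CH} in the exponent. The analysis in~\cite{Tri} starts from a closed formula for the law. We have no such formula, and a sharp second moment estimate takes its place.

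\subsection{Setup and main results}

In an \emph{$a$-shuffle}, the positions $j\in[n]$ receive independent uniform \emph{digits} $D_j\in\{0,\dots,a-1\}$. The digit names the pile from which the position is filled. List the positions in increasing lexicographic order of $(D_j,j)$ as $\pi(1),\dots,\pi(n)$. Then card $i$ lands in position $\pi(i)$. An $a'$-shuffle followed by an $a$-shuffle is an $aa'$-shuffle, so $t$ riffle shuffles are a $2^t$-shuffle~\cite{BD}.

The hands are described by the word $X=(w_{\pi(i)})_{i\le n}$. It lies in the set $\Omega_n$ of words that contain each letter $n/k$ times. Let $\nu^w_{n,a}$ be the law of $X$, and let $\nu_n$ be the uniform law on $\Omega_n$. Throughout, $k$ is fixed and $n\to\infty$, while $a$ and $w$ depend on $n$.

\begin{theorem}\label{thm:cutoff}
Fix $k\ge2$, $L$ and $\varepsilon>0$. For every sequence of deals in rounds of length $L$,
\[
\TV(\nu^w_{n,a},\nu_n)\longrightarrow
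\begin{cases}1&\text{if }a=o(\sqrt n),\\ 0&\text{if }a\ge n^{1/2+\varepsilon}.\end{cases}
\]
In particular, the hands exhibit cutoff at $\frac12\log_2n$ riffle shuffles.
\end{theorem}

The upper bound is a special case of our second theorem, in which $L$ may grow with $n$. For $g:[k]^2\to\mathbb R$, write
\[
T_g(x)=\sum_{i=1}^ng(x_i,x_{i+1})\quad(x_{n+1}=x_1),\qquad \|g\|^2=\frac1{k^2}\sum_{\alpha,\beta}g(\alpha,\beta)^2 .
\]
We call $g$ \emph{centered} if its row and column sums vanish. Define
\[
H=\frac{k^2}{nL}Z,\qquad \bar H(\alpha)=\frac1k\sum_\beta H(\alpha,\beta),\qquad h(\alpha,\beta)=H(\alpha,\beta)-\bar H(\alpha)+\bar H(\beta).
\]
Pairs from different rounds cancel in $Z$, so $|H|\le1$. The function $h$ is antisymmetric and centered, and $T_h=T_H$. Finally, set
\[
\rho=\frac L{2a},\qquad \sigma_n=\rho\sqrt n\,\|h\|.
\]

\begin{theorem}\label{thm:tilt}
Fix $k\ge2$ and $c,\varepsilon>0$. Let $w$ be a deal in rounds of any length $L=L_n$, and suppose that $a\ge\max\{cL\sqrt n,\,n^{1/2+\varepsilon}\}$. Then
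\[
\frac{\nu^w_{n,a}(x)}{\nu_n(x)}-\exp\left(\rho\,T_h(x)-\frac{\sigma_n^2}2\right)\longrightarrow0\quad\text{in $\nu_n$-probability},
\]
and
\[
\TV(\nu^w_{n,a},\nu_n)=1-2\Phi(-\sigma_n/2)+o(1).
\]
\end{theorem}

\subsection{Dealing in packets}

For packets of $r$ we have $L=kr$ and $H(\alpha,\beta)=\operatorname{sgn}(\beta-\alpha)$. So $T_h(x)$ is the number of ascents minus the number of descents of the cyclic word $x$. Moreover $\bar H(\alpha)=(k+1-2\alpha)/k$, and
\begin{equation}\label{eq:packet}
\|h\|^2=\frac{k-1}k-\frac{2(k^2-1)}{3k^2}=\frac{(k-1)(k-2)}{3k^2}.
\end{equation}

\begin{corollary}\label{cor:packets}
Fix $k\ge3$ and $c,\varepsilon>0$, and deal in packets of any size $r=r_n$ dividing $n/k$. Then $\TV(\nu^w_{n,a},\nu_n)$ tends to $1$ if $a=o(r\sqrt n)$, and to $0$ if $a\ge rn^{1/2+\varepsilon}$. If $r\ge n^\varepsilon$ and $a\sim cr\sqrt n$, then
\[
\TV(\nu^w_{n,a},\nu_n)\longrightarrow1-2\Phi\left(-\frac{\sqrt{(k-1)(k-2)}}{4\sqrt3\,c}\right).
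\]
\end{corollary}

Thus packets of size $n^s$ have cutoff at $(\frac12+s)\log_2n$ for every $s\in[0,1]$. Our proof keeps $k$ fixed, but the formal substitution $k=n$, $r=1$ returns~\eqref{eq:BD}.

\subsection{Back-and-forth dealing}

By~\eqref{eq:CH}, for a fixed deck and many shuffles, back-and-forth dealing improves on cyclic dealing by a factor of at least $n/k$; see~\cite{CH,BS}. Theorem~\ref{thm:cutoff} shows that this gain does not move the cutoff. The reason appears in the lower bound. Whatever the order inside the rounds, two consecutive cards go to the same player slightly too rarely.

For bounded $L$ our upper bound loses a factor $n^\varepsilon$ in $a$, so we do not answer the following.

\begin{question}
Does cyclic dealing have a bounded cutoff window? If so, what is the limit of the distance when $a\sim c\sqrt n$?
\end{question}

\section{Proofs}

The lower bounds come first, since they need only a mean and a variance. We then derive Theorem~\ref{thm:tilt} from Propositions~\ref{prop:second} and~\ref{prop:clt}, whose proofs occupy Section~\ref{sec:remaining}. Constants $C$ may change from line to line and depend on $k,c,\varepsilon$. We always take $n$ large.

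\subsection{The lower bounds}\label{sec:lower}

\begin{lemma}\label{lem:mean}
Let $g$ be centered with $|g|\le C$. Let $S_g$ be the sum of $g(w_j,w_{j'})$ over the pairs $j<j'$ that lie in a common round. For every $a$,
\[
\E\,T_g(X)=\frac{S_g}a+O\left(1+\frac{nL^2}{a^2}\right),\qquad \Var T_g(X)=O(n).
\]
Under $\nu_n$, the mean of $T_g$ is $O(1)$ and its variance is $O(n)$.
\end{lemma}

\begin{proof}
Changing one digit moves one letter of $X$, which changes $T_g$ by $O(1)$. The Efron--Stein inequality gives the variance bound. The statement about $\nu_n$ follows from the others by letting $a\to\infty$.

For $j\ne j'$, let $m(j,j')$ be the number of positions passed on the cyclic way from $j$ to $j'$, endpoints excluded. The list $\pi$ sorts the points $nD_j+j$ of $\mathbb Z/an\mathbb Z$. The forward distance from the point of $j$ to that of $j'$ is $en+m(j,j')+1$, with $e$ uniform on $\{0,\dots,a-1\}$. Put $z_e=1-e/a$ and $q_e=z_{e+1}/z_e$. Given $e$, no other point lies between the two with probability $z_e^{n-2}q_e^{m(j,j')}$. Hence
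\begin{equation}\label{eq:exact}
\E\,T_g(X)=\frac1a\sum_{e=0}^{a-1}z_e^{n-2}P(q_e),\qquad P(q)=\sum_{j\ne j'}g(w_j,w_{j'})\,q^{m(j,j')}.
\end{equation}
We claim that for $0\le q<1$,
\begin{equation}\label{eq:Pq}
P(q)=(1-q^n)\bigl(S_g+O(nL^2(1-q))\bigr)+O(nq^n).
\end{equation}

Take $j,j'$ in two different rounds with $t$ rounds between them. Then $m(j,j')=tL+u+u'$, where $u,u'\in[0,L)$ depend only on $j$ and $j'$ respectively. As $g$ is centered, we may replace $q^{u+u'}$ by $(q^u-1)(q^{u'}-1)$ in the sum. These two rounds therefore contribute $O(L^2q^{tL}(1-q^L)^2)$, and all pairs of different rounds contribute $O(nL(1-q^L)(1-q^n))$. This fits the error in~\eqref{eq:Pq}.

Now take $j,j'$ in the same round. If $L(1-q)>1/2$, then both their total contribution and $S_g$ are $O(nL)$, which also fits. Otherwise $q^L\ge1/2$, and we write
\[
q^{m(j,j')}=q^{j'-j-1}-(1-q^n)q^{j'-j-1}\mathbf 1_{j>j'}.
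\]
Let $S^0=\sum_jg(w_j,w_j)=O(n)$. Adding the diagonal and using centeredness as before, the first term sums to $-S^0/q+O(nL(1-q^L)^2)$. The second sums to $(1-q^n)(S_g+S^0+O(nL^2(1-q)))$. Since $q^{-1}-1\le2q^n+2(1-q)(1-q^n)$, we obtain~\eqref{eq:Pq}.

The sum $\sum_ez_e^t(1-q_e^t)$ telescopes to $1$ for every $t\ge1$. Also $1-q_e=1/(az_e)$ and $\sum_ez_{e+1}^t\le a/t$. These facts give
\[
\sum_ez_e^{n-2}(1-q_e^n)=1+O(1/n),\quad \sum_ez_e^{n-2}(1-q_e^n)(1-q_e)=O(1/a),\quad\sum_ez_e^{n-2}q_e^n=O(a/n).
\]
Substitute~\eqref{eq:Pq} into~\eqref{eq:exact} and use $S_g=O(nL)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cutoff} and Corollary~\ref{cor:packets}]
Let $a=o(L\sqrt n)$. An extra shuffle at the start permutes the coordinates of $X$ independently of $X$, so replacing $a$ by a multiple cannot increase the distance. We may thus also assume $a\ge Ln^{1/4}$.

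For fixed $L$, take $g(\alpha,\beta)=k\mathbf 1_{\alpha=\beta}-1$, for which $S_g=-n(k-1)/2$. For packets, take $g=h$. For any deal, antisymmetry gives
\begin{equation}\label{eq:Sh}
S_h=\frac12\sum_{\alpha,\beta}h(\alpha,\beta)Z(\alpha,\beta)=\frac{nL}2\|h\|^2,
\end{equation}
and $\|h\|$ is a positive constant by~\eqref{eq:packet}. In both cases $|\E\,T_g(X)|\asymp nL/a\gg\sqrt n$. Lemma~\ref{lem:mean} and Chebyshev's inequality show that the distance tends to $1$.
\end{proof}

The other assertions of Theorem~\ref{thm:cutoff} and Corollary~\ref{cor:packets} follow at once from Theorem~\ref{thm:tilt} and~\eqref{eq:packet}.

\subsection{Proof of Theorem~\ref{thm:tilt}}

From now on the hypotheses of Theorem~\ref{thm:tilt} are in force. It is enough to work along subsequences. We assume that $H$ converges and that $n\rho^2\to\lambda\in[0,\infty)$, and we write $\sigma=\lim\sigma_n$.

We compare $\pi$ with a list that ignores the order inside each round. Let $\zeta_1,\dots,\zeta_n$ be independent and uniform on $[0,1]$. Let $\tilde\pi$ list the positions in increasing order of $(D_j,\text{round of }j,\zeta_j)$, and put $\tilde X_i=w_{\tilde\pi(i)}$.

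\begin{proposition}\label{prop:second}
There is an event $\cG$ with $\Pbb(\cG)\to1$ such that $F(x)=\Pbb(X=x,\cG)/\nu_n(x)$ satisfies
\[
\limsup_{n\to\infty}\E_{\nu_n}[F^2]\le e^{\sigma^2}.
\]
The same holds for $\tilde X$, with $1$ in place of $e^{\sigma^2}$.
\end{proposition}

\begin{proposition}\label{prop:clt}
The law of $\rho T_h$ converges to $N(0,\sigma^2)$ under $\nu_n$, and to $N(\sigma^2,\sigma^2)$ under $\nu^w_{n,a}$.
\end{proposition}

Together, the two propositions say that $T_h$ accounts for the whole second moment. This identifies the likelihood ratio, by the argument familiar from small subgraph conditioning~\cite{Jan}.

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Let $F_t=\exp(\min\{\rho T_h,t\}-\sigma^2/2)$ and let $Y\sim N(0,\sigma^2)$. Since $F_t$ is bounded and $\Pbb(\cG)\to1$, the propositions give
\[
\limsup_n\E_{\nu_n}[(F-F_t)^2]\le e^{\sigma^2}-2\,\E\,e^{\min\{Y+\sigma^2,t\}-\sigma^2/2}+\E\,e^{2\min\{Y,t\}-\sigma^2}.
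\]
The right side tends to $0$ as $t\to\infty$. Also $\nu^w_{n,a}/\nu_n-F\to0$ in $L^1(\nu_n)$. This proves the first assertion. By bounded convergence,
\[
\TV(\nu^w_{n,a},\nu_n)=\E_{\nu_n}\bigl[(1-\nu^w_{n,a}/\nu_n)_+\bigr]\longrightarrow\E\bigl[(1-e^{Y-\sigma^2/2})_+\bigr]=1-2\Phi(-\sigma/2).\qedhere
\]
\end{proof}

\subsection{Remaining proofs}\label{sec:remaining}

As in Sellke's work on biased riffle shuffles~\cite{Sel}, we write the truncated second moment in terms of two independent shuffles. In each shuffle we reveal enough information that the cards fall into groups, each of which is uniformly permuted. The overlap of the two conditional laws is then at most a product of three factors. Cards whose position is revealed in both shuffles contribute $e^{\sigma^2}$. The small groups almost always form trees and contribute $1$. The large groups contribute a Fourier integral, which we show is at most $1+o(1)$.

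Everything before Lemma~\ref{lem:W} applies equally to $\pi$ and $\tilde\pi$, and we write $X$ for either word. Note that each card has the same digit and the same round in the two lists.

\subsubsection{Cells, rows and groups}

We may assume $\varepsilon<1/2$. Put $\gamma=\varepsilon/4$ and fix an integer $R>1/\gamma$. Let $b$ be the least multiple of $L$ with $b\ge n^{1/2+2\gamma}$, and set
\[
M=\lfloor n/b\rfloor,\qquad \ell=\frac b{\max\{cL\sqrt n,\,n^{1/2+\varepsilon}\}}\ge\frac ba.
\]
Then
\begin{equation}\label{eq:scales}
C^{-1}n^{-1/2}\le\ell\le Cn^{-2\gamma},\qquad \ell L/b\le Cn^{-1/2},\qquad M\le n^{1/2-2\gamma}.
\end{equation}
Partition the positions into intervals $I_1,\dots,I_M$, called \emph{cells}, which are unions of rounds and have sizes in $[b,2b]$. Partition each round into \emph{rows}, each consisting of one position of every player.

A position, and the card that lands there, is \emph{bound} if another position of its cell has the same digit. It is \emph{glued} if another position of its round has the same digit. It is \emph{loose} if it is bound but not glued. A \emph{run} is the set of cards with a given digit and a given cell; it is an interval of cards. We sort the cards as follows.
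\begin{itemize}
\item A card is \emph{pinned} if it is glued, or if its row contains both a glued and a loose position.
\item The $k$ cards of a row with a loose position and no glued position form a \emph{small group}.
\item The remaining cards of a cell form its \emph{large group}. None of them is bound.
\end{itemize}
Let $B$, $V$ and $U$ be the sets of bound, glued and pinned cards. Let $\cC$ record the digit and the cell of every card. Let $\cP$ record $\cC$, the pinned cards with their positions, and the small groups with their rows. Let $\Delta_s\in\mathbb R^k$ be the vector of letter counts of the large group of $I_s$, minus its average entry.

Let $\cG_0$ be the event that every run has at most $R$ cards and every cell has at most $16\ell b$ bound cards. It is determined by $\cC$. Put
\[
\cG=\cG_0\cap\Bigl\{|U|+\sum_s|\Delta_s|^2\le n^{1/2+\gamma}\Bigr\},
\]
which is determined by $\cP$.

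\begin{lemma}\label{lem:groups}
Given $\cP$, the cards of each group are uniformly distributed over its positions, independently for different groups. Moreover, $\Pbb(\cG)\to1$.
\end{lemma}

\begin{proof}
Permute the cards of a group, each taking its digit along. A card of a small group is the only one with its digit in its round, and a card of a large group is the only one with its digit in its cell. So we get another outcome with the same probability and the same $\cP$. Any two outcomes with the same $\cP$ differ by such permutations. This proves the first statement.

Some run has more than $R$ cards with probability at most $n(2\ell)^R=o(1)$. Expose the digits of a cell one at a time. The number of repeats is dominated by $\mathrm{Bin}(2b,2\ell)$, so it exceeds $8\ell b$ with probability at most $e^{-\ell b}$. There are at most twice as many bound cards as repeats, and $\ell b\ge n^{2\gamma}/C$. Hence $\Pbb(\cG_0)\to1$.

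Next, $\E|U|\le k\,\E|V|\le knL/a\le C\sqrt n$. Permuting the digits inside a row preserves their law and carries the labels ``glued'' and ``loose'' along. So, given the multiset of digits in each row, the rows make independent bounded contributions of mean zero to $\Delta_s$. Only rows with a glued position contribute. Thus $\sum_s\E|\Delta_s|^2\le C\,\E|V|$, and Markov's inequality finishes the proof.
\end{proof}

\subsubsection{Two independent shuffles}

We use the geometric description of the shuffle from~\cite{BD}. Let $u_1<\dots<u_n$ be uniform order statistics on $[0,1]$, independent of the shuffle. Then the points $y_i=D_{\pi(i)}+u_{\pi(i)}$ are uniform order statistics on $[0,a]$. Call $u$ \emph{regular} if
\[
|u_j-j/n|\le n^{-1/2}\log n\quad\text{and}\quad u_{j'}-u_j\le2(j'-j+\log^2n)/n\qquad\text{for all }j\le j'.
\]
This has probability $1-o(1)$. Any $m$ of the spacings $y_{i+1}-y_i$ have joint density at most $(n/a)^m$. Hence, for $S\subseteq[n-1]$,
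\begin{equation}\label{eq:gaps}
\Pbb\bigl(D_{\pi(i)}=D_{\pi(i+1)}\text{ and }\pi(i+1)-\pi(i)\le t\text{ for all }i\in S\bigr)\le2\left(\frac{2(t+\log^2n)}a\right)^{|S|}.
\end{equation}

Primes on random objects now refer to an independent second shuffle. Define matrices indexed by cards as follows. Let $\Pi_{ij}=1/|I_s|$ if cards $i$ and $j$ both land in $I_s$, and let $\Pi_{ij}=0$ if they land in different cells. Let $n_{ss'}$ be the number of cards that land in $I_s$ in the first shuffle and in $I_{s'}$ in the second. Put $f_i=\mathbf 1_{i\in B}+\ell$, and
\[
\vartheta=\max_{s,s'}\frac{n\,n_{ss'}}{|I_s||I_{s'}|}-1\ge0,\qquad \Xi=\frac{L^2}{b^2}\ip f{f'},\qquad\tau=\max\{\|\Pi'f\|_\infty,\|\Pi f'\|_\infty\}\le2.
\]

\begin{lemma}\label{lem:two}
We have $\E\exp(n^{\gamma/2}\vartheta/3)\le Cn^2$. For fixed $t>0$, the expectation $\E[e^{t\Xi};\cG_0\cap\cG_0']$ is bounded. Finally, $\tau\to0$ in probability.
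\end{lemma}

\begin{proof}
First let $y$ and $y'$ be independent Poisson processes of rate $n/a$. Conditioning both to have $n$ points in $[0,a]$ restores the true law, and multiplies expectations of nonnegative variables by at most $Cn$.

Now $(y_i,y_i')$ is a random walk on $(\mathbb R/\mathbb Z)^2$. A sum of $t$ steps of one coordinate has a unimodal density on $\mathbb R$ bounded by $Cn/(a\sqrt t)$. Modulo $1$, its density is therefore at most $1+Cn^{1/2-4\gamma}t^{-1/2}$. Let $m=\lfloor n^{1/2-\gamma}\rfloor$ and $n_1=\lceil n^\gamma\rceil$, and fix a square of the $m\times m$ grid. Summing the squared density bound over $t$ shows that, from any starting point, the expected number of visits to the square in the next $\lceil n/n_1\rceil$ steps is at most
\[
\Lambda=(1+n^{-\gamma})\frac n{n_1m^2}\asymp n^\gamma .
\]
By the Markov property, the $j$th binomial moment of this number is at most $\Lambda^j$ (Khas'minskii's argument). Its generating function at $1+z$ is thus at most $(1-z\Lambda)^{-1}$.

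Take $z=n^{-\gamma/2}/\Lambda$, and write the number of visits in $n$ steps as $Yn/m^2$. Put $t_0=(n/m^2)\log(1+z)=n^{\gamma/2}+o(1)$. Multiplying over $n_1$ blocks gives
\[
\E\,e^{t_0Y}\le(1-n^{-\gamma/2})^{-n_1}\le Ce^{t_0}.
\]
Let $Y^*\ge1$ be the maximum of $Y$ over the $m^2\le n$ squares. Under the true law, $\E\,e^{t_0(Y^*-1)}\le Cn^2$. If $u$ is regular, the numbers $u_j$, $j\in I_s$, are covered by $(1+Cn^{-\gamma})m|I_s|/n$ grid intervals. So $1+\vartheta\le(1+Cn^{-\gamma})Y^*$ when $u$ and $u'$ are regular. Since $\vartheta$ is independent of $u$ and $u'$, the first assertion follows.

A bound card shares its run with the card before or after it. Expanding the exponential as a product and using~\eqref{eq:gaps} with gap $2b$, we get, for any fixed set $S$ of cards and any $t>0$,
\[
\E\,e^{t|B\cap S|}\le2\exp\bigl(C\ell|S|(e^{2t}-1)\bigr).
\]
On $\cG_0\cap\cG_0'$ we have $|B|,|B'|\le16\ell n$ and $\Xi\le(L/b)^2|B\cap B'|+C$, by~\eqref{eq:scales}. Taking $S=B'$, with $t(L/b)^2$ in place of $t$, gives the second assertion. Taking $t=1$ and for $S$ the cards in a cell of the other shuffle gives $\Pbb(\tau>C\ell)\le4Me^{-\ell b}$.
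\end{proof}

\subsubsection{Chains of small groups}

A \emph{chain} of length $m\in[R]$ is a sequence of distinct cards $i_0,\dots,i_m$ whose consecutive pairs lie in $m$ distinct small groups, taken alternately from the two shuffles. A \emph{cycle} is defined in the same way, except that $m$ is even and $i_m=i_0$. A \emph{defect} is a cycle, a chain of length $R$, or a chain with both ends in $U\cup U'$. Let $N$ be the number of defects.

We use $v,v'$ for any two of the $2M$ large groups of the two shuffles. Let $N_{vv'}$ be the number of chains with $i_0\in v$ and $i_m\in v'$.

\begin{lemma}\label{lem:chains}
\begin{enumerate}
\item[(i)] For fixed $t>0$, the expectation $\E[e^{t(N+|U\cap U'|)};\cG_0\cap\cG_0']$ is bounded. Moreover, $\Pbb(N=0)\to1$.
\item[(ii)] On $\cG_0\cap\cG_0'$ we have $N_{vv'}\le\mu_{vv'}+\log n+N^*_{vv'}$, with nonnegative terms such that
\[
\mu_{vv'}\le C(1+\vartheta)\frac{b^2}n,\qquad\sum_{v,v'}\mu_{vv'}\le C\ell n,\qquad\sum_v\mu_{vv}\le C\ell b(1+\vartheta),
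\]
and $N^*=\sum_{v,v'} N^*_{vv'}$ satisfies $\E[e^{N^*};\cG_0\cap\cG'_0]\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $\cC$ and $\cC'$, with $\cG_0\cap\cG_0'$ holding.

\emph{Certificates.} Each shuffle can be generated by placing the cards uniformly in their cells and then rearranging within runs. So $m$ given cards land in $m$ given positions with probability at most $(eR/b)^m$. A \emph{certificate} prescribes the positions of some cards in one or both shuffles. If it makes $m$ prescriptions, its \emph{weight} is $(eR/b)^m$. Certificates on disjoint sets of cards hold simultaneously with probability at most the product of their weights.

Our certificates will have bounded size. Whenever one holds, its cards will be connected by the relations ``same row'' and ``same run'' of the two shuffles. So each certificate that holds shares a card with boundedly many others that hold. If $Y$ certificates of a family hold, we can therefore select $Y/C$ disjoint ones among them. Summing over all disjoint subfamilies gives
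\begin{equation}\label{eq:cert}
\E[e^{tY}\mid\cC,\cC']\le\exp\bigl(e^{Ct}\cdot\text{total weight of the family}\bigr).
\end{equation}

To certify that $i$ and $j$ share a small group, give their positions in a common row and, if neither is bound, the position of a bound card in that row. The total weight of these \emph{link certificates} is at most $CK_{ij}$, where
\[
K_{ij}=(f_i+f_j)\Pi_{ij}.
\]
To certify that $i$ is pinned, give the positions of $i$, of a glued card $j$ in its row, and of another card of the run of $j$ in the same round. We take $j=i$ if $i$ is glued. There are $O(bL)$ choices of positions, and $O(\ell b)$ choices of $j\ne i$. So these \emph{pin certificates} have total weight at most $C(L/b)f_i$. In particular, the cards of $U\cap U'$ are certified by a family of weight at most $C\Xi$.

\emph{Matrix bounds.} The matrices $\Pi$ and $\Pi'$ are doubly stochastic, and $K\le4\Pi$ entrywise. A product of copies of $\Pi$ and $\Pi'$ that contains both has entries at most $(1+\vartheta)/n$. Also $\Pi f\le C\ell$, which gives $\|K\|_{\mathrm{op}}\le C\sqrt\ell$. Let $K_m$ be an alternating product of $m\le R+1$ factors $K$ and $K'$. Write its first factor as $\operatorname{diag}(f)\Pi+\Pi\operatorname{diag}(f)$, or the primed version, and bound the others by $4\Pi$ or $4\Pi'$. This yields
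\begin{equation}\label{eq:Km}
\ip{\mathbf 1}{K_m\mathbf 1}\le C\ell n,\qquad\tr K_m\le C\ell(1+\vartheta)\quad(m\ge2).
\end{equation}

\emph{Proof of (i).} Certify a defect by the certificates of its links and, if it is of the third kind, of its pinned ends. Within one shuffle, link certificates of different groups are disjoint. They are also disjoint from pin certificates, which involve only pinned cards. Thus cycles have total weight at most $C\ell(1+\vartheta)$, and chains of length $R$ have total weight at most $n(C\sqrt\ell)^R=o(1)$.

Next consider chains with pinned ends, whose two pin certificates are disjoint or belong to different shuffles. Since $\Pi'f'\le C\ell\le Cf'$, we have
\[
\ip f{K'f}\le2\tau\ip f{f'},\qquad\|K'f\|_2^2\le\|K'f\|_\infty\|K'f\|_1\le C\tau\ip f{f'},
\]
and likewise with the shuffles exchanged. The first bound handles $m=1$. The second, with Cauchy--Schwarz and the operator norm bound, handles $m\ge2$. The total weight is at most $C\tau\Xi$.

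In the remaining case both ends are pinned in the same shuffle, say the first, and their pin certificates share a card. Then $m$ is odd, and the glued cards $j_0,j_m$ chosen for $i_0,i_m$ have the same run and round. We replace the two pin certificates by the positions of $i_0,j_0,j_m,i_m$.
\begin{itemize}
\item Suppose both ends are glued. There are at most $C\ell n$ such pairs of ends, each of weight at most $CL/b$, and the entries of $K_m$ are at most $C/b$. The total is at most $C\sqrt n/b=o(1)$.
\item Suppose one end, say $i_m$, is not glued. If $j_0=j_m$, the ends share a row with a bound card. If $j_0\ne j_m$, we have a pin certificate for $i_0$, and $i_m$ lies in the row of $j_m$. In both cases the weight is at most $CK_{i_0i_m}$. The total is at most $C\tr K_{m+1}$.
\end{itemize}
Altogether, the defects are certified by a family of weight at most $o(1)+C\ell\vartheta+C\tau\Xi$. By Lemma~\ref{lem:two} and Jensen's inequality, $\E\,e^{t\ell\vartheta}\to1$ for fixed $t$. So this weight tends to $0$ in probability and has bounded exponential moments. Now (i) follows from~\eqref{eq:cert}, H\"older's inequality and a union bound.

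\emph{Proof of (ii).} Let $\mathbf 1_v$ be the indicator of the cards in the cell of $v$. The chains counted by $N_{vv'}$ have total weight at most $C\sum_m\ip{\mathbf 1_v}{K_m\mathbf 1_{v'}}$. Here $K_m$ begins with the shuffle to which $v$ does not belong, and ends with the one to which $v'$ does not belong. Let $\mu_{vv'}$ be a large constant multiple of this sum. The vector $\mathbf 1_v$ is fixed by the matrix $\Pi$ or $\Pi'$ of its own shuffle. Inserting that matrix, the three bounds follow as in~\eqref{eq:Km}.

By~\eqref{eq:cert}, for every set $S$ of pairs $(v,v')$, the conditional mean of $\exp\sum_S(N_{vv'}-\mu_{vv'}-\log n)$ is at most $n^{-|S|}$. Put $N^*_{vv'}=(N_{vv'}-\mu_{vv'}-\log n)_+$. Summing over $S$ bounds the conditional mean of $e^{N^*}$ by $(1+1/n)^{4M^2}\le C$.
\end{proof}

\subsubsection{The overlap as an integral}

Fix $\cP$ and $\cP'$ with $\cG\cap\cG'$ holding. Let $b_v$ be the size of the large group $v$. It is $1-O(\ell)$ times the size of its cell.

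Let $\Pbb_0$ be the uniform law on $[k]^n$. By Lemma~\ref{lem:groups}, the conditional law of $X$ given $\cP$ has a density with respect to $\Pbb_0$, which is the product of the following factors:
\begin{itemize}
\item $k\mathbf 1_{x_i=X_i}$ for each pinned card $i$;
\item $k^k/k!$ times the indicator that the letters are distinct, for each small group;
\item $1/p_v$ times the indicator that the letter counts are correct, for each large group $v$, where $p_v$ is the $\Pbb_0$-probability of this event.
\end{itemize}
Let $Q$ be $\Pbb_0(\Omega_n)$ times the $\Pbb_0$-mean of the product of the densities for $\cP$ and $\cP'$. Then
\begin{equation}\label{eq:FQ}
\E_{\nu_n}[F^2]=\E[Q;\cG\cap\cG'].
\end{equation}

Let $d=k-1$ and $\T=\mathbb R^k/(2\pi\mathbb Z^k+\mathbb R\mathbf 1)$. Give $\T$ the flat metric in which $|\theta|^2$ is the variance of $\theta(\alpha)$ for a uniform letter $\alpha$. Its volume is $|\T|=(2\pi)^dk^{-k/2}$. By Stirling's formula, $m$ uniform letters have counts $m/k+\Delta$, where $|\Delta|=o(m)$, with probability
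\begin{equation}\label{eq:stirling}
|\T|^{-1}(2\pi/m)^{d/2}\exp\bigl(O((1+|\Delta|^2)/m)\bigr).
\end{equation}
On $\cG\cap\cG'$ these errors, summed over the large groups, are $o(1)$.

Join two cards if they share a small group in either shuffle, and call the connected components \emph{clusters}. In a cluster without defects, the groups form a tree of bounded size and at most one card lies in $U\cup U'$. A cluster with a defect either has bounded size, or has a chain of length $R$ starting at each of its cards. So clusters with defects contain at most $CN$ cards in all.

Call a cluster $\Gamma$ \emph{clean} if it has no defect and no card of $U\cup U'$. A \emph{leg} of $\Gamma$ is a pair $(i,v)$, where $v$ is a large group and $i\in\Gamma\cap v$. For $\theta=(\theta_v)\in\T^{2M}$, put
\[
S_\Gamma=\sum_{\text{legs }(i,v)}\pm\theta_v(x_i),\qquad\varphi_\Gamma(\theta)=\bigl|\E\,e^{\mathrm iS_\Gamma}\bigr|.
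\]
The sign is $+$ for groups $v$ of the first shuffle and $-$ for those of the second. The letters $(x_i)_{i\in\Gamma}$ are uniform, subject to being distinct on each small group. Define
\[
W=\prod_{i\in U\cap U'}k\mathbf 1_{X_i=X_i'},\qquad
\cI=\frac1{|\T|}\Bigl(\frac{2\pi}n\Bigr)^{d/2}\int\prod_{\Gamma\text{ clean}}\varphi_\Gamma(\theta)\prod_v\Bigl(\frac{b_v}{2\pi}\Bigr)^{d/2}d\theta_v.
\]

\begin{lemma}\label{lem:overlap}
Uniformly on $\cG\cap\cG'$, we have $Q\le(1+o(1))\,We^{CN}\cI$.
\end{lemma}

\begin{proof}
Write the indicator of each large group as a Fourier integral over $\T$, with the sign chosen above. For fixed $\theta$, the mean over $x$ factors over clusters, and we take absolute values. On a cluster that is not clean, we bound the factor by the mean of its pinned and small-group factors alone.

For a cluster with a defect, this mean is at most $C^{|\Gamma|}$. A card of $U\cap U'$ is a cluster by itself and gives its factor of $W$. For every other cluster, clean or not, the mean is $1$: root the tree at its pinned card, if there is one, and integrate out the groups starting from the leaves. Now apply~\eqref{eq:stirling} to $\Pbb_0(\Omega_n)$ and to each $p_v$.
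\end{proof}

To bound $\varphi_\Gamma$, embed $\T$ in the real Euclidean space $\Hh=\mathbb C^{k\times k}$ by
\[
\Psi(\theta)=\frac1{k\sqrt2}\bigl(e^{\mathrm i(\theta(\alpha)-\theta(\beta))}\bigr)_{\alpha,\beta}.
\]
This is a smooth embedding, and
\begin{equation}\label{eq:Psi}
|x|^2-C|x|^4\le\|\Psi(\theta+x)-\Psi(\theta)\|^2=\frac1{k^2}\sum_{\alpha,\beta}\bigl(1-\cos(x(\alpha)-x(\beta))\bigr)\le|x|^2.
\end{equation}
We also write $\Psi$ for the family $(\Psi(\theta_v))_v$. The \emph{distance} $m$ between two legs of $\Gamma$ is the length of the chain joining their cards, or $0$ if they have the same card. For $\xi\in\Hh^{2M}$, set
\[
\cE_\Gamma(\xi)=\sum_{\{(i,v),(i',v')\}}(k-1)^{-m}\|\xi_v-\xi_{v'}\|^2,\qquad\cE(\xi)=\sum_{\Gamma\text{ clean}}\cE_\Gamma(\xi),
\]
where the first sum is over unordered pairs of distinct legs. Let $\cE(\cdot,\cdot)$ be the associated bilinear form.

\begin{lemma}\label{lem:energy}
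For each leg, the weights $(k-1)^{-m}$ to the other legs of its cluster sum to $1$. There are constants $\kappa,C_0>0$ such that, for all $\theta$ and $\xi$,
\[
-2\sum_{\Gamma\text{ clean}}\log\varphi_\Gamma(\theta)\ge\max\Bigl\{\kappa\,\cE(\Psi),\ 2\cE(\Psi,\xi)-\cE(\xi)-C_0\sum_vb_v\|\xi_v\|^4\Bigr\}.
\]
\end{lemma}

\begin{proof}
Along a chain, the letters form the Markov chain that jumps to a uniformly chosen different letter. Its nontrivial eigenvalue is $-1/(k-1)$. The signs of two legs at distance $m$ have product $(-1)^{m+1}$. So their terms in $S_\Gamma$ have covariance $-(k-1)^{-m}\ip{\theta_v}{\theta_{v'}}$.

If all $\theta_v$ are equal, then $S_\Gamma$ is constant, because every card lies in one group of each shuffle and every small group carries each letter once. This gives the statement about the weights, and then
\[
\Var S_\Gamma=\sum(k-1)^{-m}|\theta_v-\theta_{v'}|^2.
\]
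It also lets us subtract a common value from all $\theta_v$. We claim that
\begin{equation}\label{eq:phi}
-2\log\varphi_\Gamma\ge\max\bigl\{\kappa\,\cE_\Gamma(\Psi),\ \cE_\Gamma(\Psi)-C\cE_\Gamma(\Psi)^2\bigr\}.
\end{equation}
When $\cE_\Gamma(\Psi)$ is small, this follows from $-2\log\varphi_\Gamma\ge1-\varphi_\Gamma^2$, Taylor's theorem and~\eqref{eq:Psi}. There are finitely many shapes of clean clusters. By compactness, it remains to check that $\varphi_\Gamma=1$ forces $\theta_v=\theta_{v'}$ in $\T$ for any two legs. Choose letters on $\Gamma$ that alternate between $\alpha$ and $\beta$ along the chain joining the legs. Exchanging $\alpha$ and $\beta$ on that chain is allowed, and changes $S_\Gamma$ by $\pm(\psi(\alpha)-\psi(\beta))$, where $\psi=\theta_v-\theta_{v'}$. This must lie in $2\pi\mathbb Z$ for all $\alpha,\beta$, which proves~\eqref{eq:phi}.

For Euclidean vectors $y$ and $z$,
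\[
\max\{\kappa|y|^2,\ |y|^2-C|y|^4\}\ge2\ip yz-|z|^2-16C\kappa^{-4}|z|^4.
\]
Indeed, use the first entry if $|y|\ge2|z|/\kappa$, and the second otherwise. Hence $-2\log\varphi_\Gamma\ge2\cE_\Gamma(\Psi,\xi)-\cE_\Gamma(\xi)-C\cE_\Gamma(\xi)^2$. Sum over $\Gamma$, noting that there are at most $b_v$ legs at $v$.
\end{proof}

Write $\eta_v=\sqrt{b_v}\,\xi_v$, and define a symmetric $2M\times2M$ matrix $A$ by
\[
\cE(\xi)=\|\eta\|^2-\ip\eta{A\eta}.
\]
Thus $\sqrt{b_vb_{v'}}A_{vv'}$ is the total weight of ordered pairs of distinct legs, at $v$ and $v'$, in a common clean cluster. When $v=v'$, we add to this the number of cards of $v$ outside clean clusters. All entries of $A$ lie in $[0,1]$. Let $J_{vv'}=\sqrt{b_vb_{v'}}/n$ if $v$ and $v'$ belong to different shuffles, and let $J_{vv'}=0$ otherwise. Put
\[
\Theta=\tr A+\|A-J\|_{\HS}^2.
\]

\begin{lemma}\label{lem:Theta}
We have $\E[\exp(n^{\gamma/3}\Theta);\cG\cap\cG']\le Cn^2$.
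\end{lemma}

\begin{proof}
Write $A=A_0+A_1+A_2$, where the terms come from clean clusters with one card, from larger clean clusters, and from cards outside clean clusters.

For groups of different shuffles, $\sqrt{b_vb_{v'}}(A_0)_{vv'}=|v\cap v'|\le(1+\vartheta)(1+C\ell)b_vb_{v'}/n$. These intersections contain at least $(1-C\ell)n$ cards in all. Expanding the square gives $\|A_0-J\|^2_{\HS}\le C(\vartheta+\ell)$.

Next, $(A_1)_{vv'}\le\min\{1,CN_{vv'}/b\}$. By Lemma~\ref{lem:chains}(ii),
\[
\tr A_1+\|A_1\|_{\HS}^2\le C\Bigl(\ell(1+\vartheta)+\frac{M\log n+N^*}b\Bigr).
\]
Finally, $\|A_2\|^2_{\HS}\le\tr A_2\le C(N+|U|+|U'|)/b$. Therefore $\Theta\le C(\vartheta+n^{-\gamma}+(N+N^*)/b)$. Apply H\"older's inequality with Lemmas~\ref{lem:two} and~\ref{lem:chains}.
\end{proof}

\subsubsection{Estimating the integral}

Integrals like $\cI$ appear in the enumeration of Eulerian orientations; see McKay~\cite{McK}. We need a sharp bound for typical $A$, and also a bound for every $A$.

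Fix a small $\delta>0$ with $C_0\delta^2\le1/100$. Let $P_\delta$ be the nearest-point projection onto the ball of radius $\delta$ about $0$ in $\Hh$. Given \emph{centers} $z=(z_v)\in\Hh^{2M}$, we take from now on
\[
\xi_v=P_\delta(\Psi(\theta_v)-z_v),\qquad
d\omega_v=\Bigl(\frac{b_v}{2\pi}\Bigr)^{d/2}\exp\Bigl(-\frac{\|\eta_v\|^2}2+\frac{C_0\|\eta_v\|^4}{2b_v}\Bigr)d\theta_v,\qquad\omega=\prod_v\omega_v.
\]
A projection onto a convex set satisfies $\ip{y-y'}{P_\delta y-P_\delta y'}\ge\|P_\delta y-P_\delta y'\|^2$. So $\cE(\Psi-z,\xi)\ge\cE(\xi)$, and Lemma~\ref{lem:energy} gives the following inequality of densities:
\begin{equation}\label{eq:dom}
\prod_\Gamma\varphi_\Gamma(\theta)\prod_v\Bigl(\frac{b_v}{2\pi}\Bigr)^{d/2}d\theta_v\le e^{\ip\eta{A\eta}/2}\,d\omega\qquad\text{wherever }\cE(z,\xi)=0.
\end{equation}

\begin{lemma}\label{lem:quadratic}
There is $\varepsilon_0>0$ such that, for all centers and all symmetric matrices $G$ with $\|G\|_{\mathrm{op}}\le\varepsilon_0$,
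\[
\int e^{\ip\eta{G\eta}}d\omega\le\exp\Bigl(C\Bigl(\frac Mb+\sum_v|G_{vv}|+\|G\|_{\HS}^2\Bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We first show that, for $y\in\Hh$ and $0\le t\le1/8$,
\begin{equation}\label{eq:site}
\int e^{\ip y{\eta_v}+t\|\eta_v\|^2}d\omega_v\le\exp\bigl(C(b^{-1}+t+\|y\|^2)\bigr).
\end{equation}
Where $\|\Psi(\theta_v)-z_v\|>\delta$, we have $\|\eta_v\|^2=\delta^2b_v$. The full exponent there, including that of $\omega_v$, is at most $C\|y\|^2-\delta^2b_v/4$. This region contributes at most $Cb^{-1}e^{C\|y\|^2}$.

If the remaining region is nonempty, let $\Psi(\theta^0)$ be a point of $\Psi(\T)$ nearest to $z_v$, and write $\theta_v=\theta^0+x/\sqrt{b_v}$. Then $|x|\le C\delta\sqrt b$. Identify $x$ with its isometric image in the tangent space at $\Psi(\theta^0)$. We have $\eta_v=x+x^\perp+q$, where $x^\perp=\sqrt{b_v}(\Psi(\theta^0)-z_v)$ is normal to that space, $\|x^\perp\|\le\delta\sqrt{b_v}$, and $\|q\|\le C|x|^2/\sqrt b$. Using~\eqref{eq:Psi}, we get
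\begin{align*}
\|\eta_v\|^2&\ge|x|^2+\tfrac12\|x^\perp\|^2-C|x|^4/b,\\
C_0\|\eta_v\|^4/(2b_v)&\le\tfrac1{25}\|x^\perp\|^2+C|x|^4/b,\\
\ip y{x^\perp+q}&\le\tfrac18\|x^\perp\|^2+C|x|^4/b+C\|y\|^2,
\end{align*}
with constants independent of $\delta$. So the full exponent is at most
\[
\ip yx-(\tfrac12-t)|x|^2+C|x|^4/b+C\|y\|^2.
\]
For $\delta$ small enough, $e^{C|x|^4/b}\le1+Cb^{-1}|x|^4e^{|x|^2/8}$ on this region. Gaussian integration bounds its contribution by $e^{C\|y\|^2}((1-2t)^{-d/2}+C/b)$. This proves~\eqref{eq:site}.

We now decouple, as in the proof of the Hanson--Wright inequality in~\cite{RV}. The off-diagonal part of $\ip\eta{G\eta}$ is the average of $4\sum_{v\in S,v'\notin S}G_{vv'}\ip{\eta_v}{\eta_{v'}}$ over all sets $S$ of large groups. By Jensen's inequality it suffices to treat one $S$. Let $G_S$ be the corresponding block of $G$.

Integrate the variables in $S$ using~\eqref{eq:site} with $t=|G_{vv}|$. Apart from the stated factors, this leaves $\exp(C\|G_S\eta\|^2)$. It equals $\E\exp(\sqrt{2C}\ip{G_S^{\mathsf T}Y}\eta)$ for a standard Gaussian vector $Y$. Integrate the other variables using~\eqref{eq:site} again. This leaves $\E\exp(C\|G_S^{\mathsf T}Y\|^2)$, which is at most $\exp(C\|G\|_{\HS}^2)$ if $\varepsilon_0$ is small.
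\end{proof}

\begin{lemma}\label{lem:integral}
On $\cG\cap\cG'$ we have $\cI\le n^{C(1+\Theta)}$. If in addition $\Theta\le n^{-\gamma/6}$, then $\cI\le1+o(1)$, uniformly.
\end{lemma}

\begin{proof}
\emph{The general bound.} Let $\mathcal L$ be the span of the eigenvectors of $A$ whose eigenvalues exceed $\varepsilon_0$ in absolute value. Let $A^\flat$ be $A$ with these eigenvalues set to zero. Since $\|A\|^2_{\HS}\le2\Theta+4$, each of $\dim\mathcal L$, $\sum_v|A^\flat_{vv}|$ and $\|A^\flat\|^2_{\HS}$ is at most $C(1+\Theta)$.

Let $\Upsilon$ be the convex function on $\Hh$ with gradient $P_\delta$ and $\Upsilon(0)=0$ (Huber's loss). Given $\theta$, choose $z$ to minimize $\sum_vb_v\Upsilon(\Psi(\theta_v)-z_v)$, subject to $(\sqrt{b_v}z_v)_v\in\mathcal L\otimes\Hh$. Comparison with $z=0$ shows that $\max_v\|z_v\|\le Cn$. The first-order condition says that $\eta$ is orthogonal to $\mathcal L\otimes\Hh$. Hence $\cE(z,\xi)=0$, and~\eqref{eq:dom} holds at $\theta$ with $A^\flat$ in place of $A$.

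The possible $z$ have a $1/n$-net, in the maximum norm, of size $n^{C(1+\Theta)}$. Moving $z$ to the net changes the density of $e^{\ip\eta{A^\flat\eta}/2}d\omega$ by a bounded factor. Sum over the net and apply Lemma~\ref{lem:quadratic}.

\emph{The sharp bound.} The vector $(\sqrt{b_v})_v$ is an eigenvector of $A$ with eigenvalue $1$. Since $J$ has only one positive eigenvalue and $\Theta=o(1)$, all other eigenvalues of $A$ are at most $1/2$. Let $\bar\Psi$ be the mean of the $\Psi(\theta_v)$ with weights $b_v$. Then
\[
\cE(\Psi)\ge\frac12\sum_vb_v\|\Psi(\theta_v)-\bar\Psi\|^2\ge\frac14\min_{v'}\sum_vb_v\|\Psi(\theta_v)-\Psi(\theta_{v'})\|^2.
\]
By Lemma~\ref{lem:energy}, the region where $\cE(\Psi)>M\log^2n$ contributes at most $n^{CM}e^{-\kappa M\log^2n/2}=o(1)$ to $\cI$. Elsewhere the $\theta_v$ have lifts to $\mathbb R^k/\mathbb R\mathbf 1$ whose weighted mean $\bar\theta$ satisfies $\sum_vb_v|\theta_v-\bar\theta|^2\le CM\log^2n$.

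For $\theta^0\in\T$, take all centers equal to $\Psi(\theta^0)$, so that~\eqref{eq:dom} holds everywhere. Let $S_1$ and $S_2$ be the sums of $n^{-1/2}b_v\xi_v$ over the large groups of the first and of the second shuffle. Then $\ip\eta{J\eta}=2\ip{S_1}{S_2}$. Each $\xi_v$ is the tangent image of $\theta_v-\theta^0$, up to $O(|\theta_v-\theta^0|^2)$. Since $M\log^2n=o(\sqrt n)$, it follows that
\[
\|S_1+S_2\|=(2+o(1))\sqrt n\,|\bar\theta-\theta^0|+o(1)\qquad\text{if }|\bar\theta-\theta^0|\le n^{-1/2}\log n.
\]
Consequently, on the remaining region,
\[
1\le(1+o(1))\Bigl(\frac n\pi\Bigr)^{d/2}\int_\T e^{-\|S_1+S_2\|^2/4}\,d\theta^0.
\]
Insert this in $\cI$, exchange the integrals, and apply~\eqref{eq:dom}. We obtain
\begin{equation}\label{eq:sharp}
\cI\le o(1)+(1+o(1))\,2^{d/2}\sup_{\theta^0}\int\exp\Bigl(-\frac{\|S_1-S_2\|^2}4+\frac{\ip\eta{(A-J)\eta}}2\Bigr)d\omega.
\end{equation}

By~\eqref{eq:site}, $\omega$ has mass at most $1+o(1)$. Normalize each $\omega_v$ to a probability measure. Then $x=\sqrt{b_v}(\theta_v-\theta^0)$, taken with the shortest lift, is symmetric, has uniformly Gaussian tails, and tends to a standard $d$-dimensional Gaussian. Also $\eta_v=x+O(|x|^2/\sqrt b)$. The sum $S_1-S_2=\sum_v\pm\sqrt{b_v/n}\,\eta_v$ therefore has mean $O(M/\sqrt n)=o(1)$. The $\eta_v$ are independent, and after centering each can be coupled to a standard Gaussian with mean square error $o(1)$. So $S_1-S_2$ tends to a centered $d$-dimensional Gaussian with covariance twice the identity, and
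\[
\int e^{-\|S_1-S_2\|^2/4}\,d\omega\le2^{-d/2}+o(1).
\]
For fixed $t>1$, Lemma~\ref{lem:quadratic} gives $\int e^{t\ip\eta{(A-J)\eta}/2}d\omega\le1+o(1)$. By H\"older's inequality, the integral in~\eqref{eq:sharp} is at most $2^{-(d/2)(1-1/t)}+o(1)$. Let $t\to\infty$.
\end{proof}

\subsubsection{Cards pinned in both shuffles}

This is where the order inside the rounds enters the second moment.

\begin{lemma}\label{lem:W}
The variable $W$ converges in distribution. The limit has mean $e^{\sigma^2}$ for two copies of $\pi$, and mean $1$ for two copies of $\tilde\pi$.
\end{lemma}

\begin{proof}
A row has both a glued and a loose position with probability at most $C\ell L/a$, so $\E|U\setminus V|\le C\ell\sqrt n$. The pin certificates and~\eqref{eq:gaps} give $\Pbb(i\in U',\cG_0')\le C(L/b)\E f_i'\le Cn^{-1/2}$. Hence $U\cap U'=V\cap V'$ with probability $1-o(1)$.

Let $E$ be the set of $i$ such that cards $i$ and $i+1$ have the same digit and round. Then $V=E\cup(E+1)$. If $\lambda=0$, then~\eqref{eq:gaps} gives $\E|V\cap V'|\le Cn(L+\log^2n)^2/a^2\to0$, and we are done. So assume $\lambda>0$. Then $L\ge n^\varepsilon/C$, and~\eqref{eq:gaps} gives
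\begin{equation}\label{eq:Espread}
\Pbb(S\subseteq E)\le2(C\rho)^{|S|}.
\end{equation}

Give $i\in E$ the \emph{mark} $(X_i,X_{i+1})$. Let $p=(1+H)/k^2$ for $\pi$, and let $p=1/k^2$ for $\tilde\pi$. Fix $m$ and marks $\chi_1,\dots,\chi_m$. For $\mathbf i\in[n-1]^m$ with distinct, nonadjacent coordinates, let $P(\mathbf i)$ be the probability that each $i_t$ lies in $E$ and has mark $\chi_t$. We claim that
\begin{equation}\label{eq:intensity}
\sum_{\mathbf i}\Bigl|P(\mathbf i)-\rho^m\prod_tp(\chi_t)\Bigr|=o\bigl((n\rho)^m\bigr).
\end{equation}

Fix disjoint pairs of positions $j_t<j_t'$, each inside a round. Condition on $D_{j_t}=D_{j'_t}$ for all $t$, an event of probability $a^{-m}$. With probability $1-o(1)$, these $m$ digits are distinct and the $t$th occurs nowhere else in the round of $j_t$. The pair $j_t,j_t'$ then receives the cards $i_t=\pi^{-1}(j_t)$ and $i_t+1$. They come in this order under $\pi$, and in an independent uniform order under $\tilde\pi$.

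We show that $\mathbf i$ is within $o(1)$ of uniform on $[n]^m$ in total variation, uniformly in the pairs. Delete the positions $j_t'$, sort the others by digit with ties broken at random, and let $\mathbf i^*$ be the ranks of the $j_t$. By exchangeability, $\mathbf i^*$ is uniform on the tuples in $[n-m]^m$ with distinct coordinates. Now condition on the $m$ digits, on the positions that carry each of them, and on the tie-breaking. Then $\mathbf i-\mathbf i^*$ is determined, and it is $O(1+n/a)=o(\sqrt n)$ in probability. The vector $\mathbf i^*$ is a fixed vector plus partial sums of a multinomial vector. This multinomial has $(1-o(1))n$ trials, and its $m+1$ probabilities are bounded away from zero in probability. By the local limit theorem, a shift of size $o(\sqrt n)$ changes its law by $o(1)$. So the laws of $\mathbf i$ and $\mathbf i^*$ differ by $o(1)$.

The number of pairs $j<j'$ in a common round with $(w_j,w_{j'})=\chi$ is $\frac{nL}{2k^2}(1+H(\chi)+o(1))$. Summing over the pairs proves~\eqref{eq:intensity}.

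A \emph{coincidence} is a pair $(i,i')\in E\times E'$ with $|i-i'|\le1$. Its \emph{type} consists of $i'-i$ and the two marks $\chi,\chi'$. Consider the joint factorial moments of the numbers of coincidences of each type. A tuple in which two coincidences lie within distance $4$ splits into some number $j$ of nearby bunches, and requires at least $2j+1$ memberships in $E$ or $E'$. By~\eqref{eq:Espread}, such tuples contribute $O(n^j\rho^{2j+1})=o(1)$. The other tuples are evaluated by~\eqref{eq:intensity} and~\eqref{eq:Espread}. It follows that the counts converge to independent Poisson variables with means $\lambda p(\chi)p(\chi')$, where $H$ now denotes its limit.

With probability $1-o(1)$, no two coincidences are within distance $4$. Then $W$ is a product with one factor for each coincidence. If $i=i'$, the factor is $k^2\mathbf 1_{\chi=\chi'}$. Otherwise it is $k$ times the indicator that the marks agree on the shared card. For $\pi$, the means of these factors under $p\otimes p$ are $1+\|H\|^2$ and $1-k^{-1}\sum_\alpha\bar H(\alpha)^2$. The limit of $W$ thus has mean
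\[
\exp\Bigl(\lambda\Bigl(\|H\|^2-\frac2k\sum_\alpha\bar H(\alpha)^2\Bigr)\Bigr)=e^{\lambda\|h\|^2}=e^{\sigma^2}.
\]
For $\tilde\pi$, both factors have mean $1$.
\end{proof}

\subsubsection{Proofs of Propositions~\ref{prop:second} and~\ref{prop:clt}}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Put $Y=We^{CN}\mathbf 1_{\cG\cap\cG'}$, with $C$ from Lemma~\ref{lem:overlap}. Since $W\le k^{|U\cap U'|}$, Lemma~\ref{lem:chains}(i) shows that $Y$ is bounded in $L^2$ and equals $W$ with probability $1-o(1)$. By Lemma~\ref{lem:W}, $\E Y$ tends to $e^{\sigma^2}$ for $\pi$ and to $1$ for $\tilde\pi$. By~\eqref{eq:FQ}, Lemmas~\ref{lem:overlap} and~\ref{lem:integral}, and Cauchy--Schwarz,
\[
\E_{\nu_n}[F^2]\le(1+o(1))\,\E Y+C\,\E\bigl[n^{C(1+\Theta)};\ \Theta>n^{-\gamma/6},\ \cG\cap\cG'\bigr]^{1/2}.
\]
By Lemma~\ref{lem:Theta}, the last expectation is at most $n^C\exp(-n^{\gamma/6}/2)=o(1)$.
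\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Let $x$ have law $\Pbb_0$. The terms $h(x_i,x_{i+1})$, $i<n$, are bounded and $1$-dependent. They have mean zero and are uncorrelated, since $h$ is centered. So $\rho T_h(x)$ converges in law to $N(0,\sigma^2)$.

To pass to $\nu_n$, choose the surplus occurrences of each letter of $x$ uniformly, and replace them by the missing letters in random order. The result is uniform on $\Omega_n$. In probability, $O(\sqrt n)$ sites change, and only $O(1)$ of them are adjacent. Given $x$ and the number of replacements of each kind, the change in $T_h$ is therefore, up to $O(1)$, a sum of $O(\sqrt n)$ bounded terms sampled without replacement. Their means are $o(1)$, by centeredness and the law of large numbers for consecutive triples of $x$. So the change is $o(\sqrt n)$ in probability. This proves the statement for $\nu_n$.

Proposition~\ref{prop:second} for $\tilde X$ gives $\E_{\nu_n}[(F-1)^2]\to0$. So the law of $\tilde X$ is within $o(1)$ of $\nu_n$ in total variation, and $\rho T_h(\tilde X)$ also converges to $N(0,\sigma^2)$. It remains to show that $Y=T_h(X)-T_h(\tilde X)$ satisfies $\rho Y\to\sigma^2$ in probability.

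Given $\zeta$, the word $\tilde X$ arises from an ordinary $a$-shuffle and a deal in which each round of $w$ has been uniformly permuted. For this random deal, $S_h$ has mean zero by antisymmetry. Lemma~\ref{lem:mean} and~\eqref{eq:Sh} give
\[
\rho\,\E Y=\rho\Bigl(\frac{nL}{2a}\|h\|^2+O(1)\Bigr)\longrightarrow\sigma^2.
\]
Deleting position $j$ from both lists changes $Y$ by $O(1)$. It does not change $Y$ unless $j$ or one of its two cyclic neighbors in the list $\pi$ is glued. The Efron--Stein inequality for the independent pairs $(D_j,\zeta_j)$ gives $\Var Y\le C\,\E|V|\le C\sqrt n$. Hence $\Var(\rho Y)\to0$.
\end{proof}

\end{document}
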